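\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{$\bullet$}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cF}{\mathcal F_+}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\GR}{\Gamma_{\mathbb R}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Real}{Re}

\title{Sonine spaces and the zeros of the zeta function:\\
a short proof of Burnol's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Burnol attached to the non-trivial zeros of $\zeta$, counted with multiplicity,
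linearly independent vectors in a quotient of a Sonine space. We give a short,
self-contained proof. Its main step uses only integration by parts and the
Weierstrass approximation theorem.
\end{abstract}

\section*{Summary}

We keep the notation of \cite{B01}. Elements of $K=L^2((0,\infty),dt)$ are
regarded as even functions on $\RR$, and $(f,g]=\int_0^\infty fg$. The Fourier
transform with kernel $e^{2\pi ity}$ induces a unitary involution $\cF$ of $K$,
which preserves $(\cdot,\cdot]$. A second unitary involution is
$If(t)=f(1/t)/t$. The Mellin transform $\wh f(s)=\int_0^\infty f(t)t^{s-1}dt$ of
$f\in K$ exists in the $L^2$ sense on $\Real s=1/2$. We write
$\GR(s)=\pi^{-s/2}\Gamma(s/2)$ and $\NN=\{0,1,2,\dots\}$. For $a,b>0$ the Sonine
space is
\[
K_{a,b}=\{f\in K:\ f=0\text{ on }(0,a),\ \ \cF f=0\text{ on }(0,b)\}.
\]

\begin{main}\label{T1}
For $f\in K_{a,b}$ the function $\wh f$ is entire. The common zeros of these
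functions are exactly $1,3,5,\dots$, each with multiplicity one.
\end{main}

For $\Lambda>0$ put $H_\Lambda=I(K_{1/\Lambda,1/\Lambda})$, and for
$h\in H_\Lambda$ put $M(h)=\GR\,\wh h$.

\begin{main}\label{T2}
The spaces $H_\Lambda$ have intersection $\{0\}$ and their union is dense in
$K$. Fix $\Lambda>0$. The functions $M(h)$ are entire, and for
$(w,k)\in\CC\times\NN$ exactly one vector $Z^\Lambda_{w,k}\in H_\Lambda$
satisfies
\[
(h,Z^\Lambda_{w,k}]=M(h)^{(k)}(w)\qquad(h\in H_\Lambda).
\]
These vectors form a linearly independent family.
\end{main}

For $\Lambda>1$, write $\cV_\Lambda$ for the $C^\infty$ functions on
$(0,\infty)$ vanishing outside $[1/\Lambda,\Lambda]$, and set
\[
D\phi(u)=u\,(u\phi(u))'',\qquad
E\phi(u)=\sum_{n\ge1}\phi(nu)-\frac1u\int_0^\infty\phi .
\]
The closure of $E(D(\cV_\Lambda))$ in $K$ is denoted $W_\Lambda$.

\begin{main}\label{T3}
Let $\Lambda>1$. Then $W_\Lambda\subset H_\Lambda$, and
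$Z^\Lambda_{w,k}\perp W_\Lambda$ holds exactly when $w$ is a non-trivial zero of
$\zeta$ of multiplicity greater than $k$.
\end{main}

\begin{center}\rule{2cm}{0.4pt}\end{center}

These are the three theorems of Burnol's Note \cite{B01}. The third is its goal,
and the first two ensure that the vectors exist and are independent. We prove
all three. The difficult point is the independence. The proof in \cite{B01} uses
the closedness of $L^2(0,a)+\cF L^2(0,b)$, continues the kernel
$\int_a^\infty\cos(2\pi ut)t^{w-1}dt$ analytically in both variables, and
compares singularities at $u=0$, with three cases according to $\Real w$. The
closest alternative we know is \cite[Prop.~4.3]{B04}: a zero of $M(h)$ can be
divided out without leaving the space. This gives $Z^\Lambda_{w,0}\ne0$. It
rests on a description of the Sonine space by Hardy spaces, and for independence
\cite{B04} refers back to \cite{B01}.

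We work instead with Sonine functions in the Schwartz class, which can be
differentiated freely. Differentiation shows that their completed Mellin
transforms have no common zero (Proposition~\ref{nozero}). One algebraic remark
(Lemma~\ref{algebra}) then yields both the independence and the orthogonality
criterion. This is the simplification offered here. The moment argument in
Proposition~\ref{nozero} is modelled on the familiar proof of M.~Riesz's
uniqueness theorem for potentials \cite{R}.

The other ingredients are known, and we include their short proofs.
Proposition~\ref{entire} is due to de~Branges \cite{dB}. We prove it by
Riemann's theta function method; pairing with Gaussians is a classical device
for such spaces (compare \cite[\S2]{B06}). Lemma~\ref{exist} is a variant of a
construction of Kahane, reported in \cite[\S2]{B02} and \cite[\S1]{B07}; the
latter also notes that differentiation preserves the support condition.
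Lemma~\ref{copoisson} is a case of the co-Poisson formula of Duffin and
Weinberger \cite{DW}, proved as in \cite[\S2]{B07}.

\section{The spaces $K_{a,b}$ and $S_\lambda$}

For $f\in K_{a,b}$ and $\Real s>1/2$ set
\begin{equation}\label{Phi}
\Phi_f(s)=\GR(s)\int_0^\infty f(t)\,t^{-s}\,dt .
\end{equation}
The integral converges absolutely, since $f$ vanishes on $(0,a)$.

\begin{proposition}\label{entire}
The function $\Phi_f$ extends to an entire function, and
$\Phi_{\cF f}(s)=\Phi_f(1-s)$. Each linear form $f\mapsto\Phi_f^{(k)}(w)$ is
continuous on $K_{a,b}$.
\end{proposition}

\begin{proof}
For $x>0$ let $\theta_f(x)=2\int_0^\infty f(t)e^{-\pi x^2t^2}dt$. Fubini's
theorem gives $\Phi_f(s)=\int_0^\infty\theta_f(x)x^{s-1}dx$, and Parseval's
formula gives $\theta_f(1/x)=x\,\theta_{\cF f}(x)$. Hence
\begin{equation}\label{riemann}
\Phi_f(s)=\int_1^\infty\bigl(\theta_f(x)\,x^{s-1}+\theta_{\cF f}(x)\,x^{-s}\bigr)\,dx .
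\end{equation}
For $x\ge1$ and $t\ge a$ we have $x^2t^2\ge t^2+a^2(x^2-1)$, so
$|\theta_f(x)|\le2\|f\|\,e^{-\pi a^2(x^2-1)}$ by Cauchy--Schwarz. The same bound
holds for $\theta_{\cF f}$ with $b$ in place of $a$. Thus \eqref{riemann} is
entire in $s$, and it and each of its derivatives are $O(\|f\|)$ on compact
sets. The functional equation is the symmetry of \eqref{riemann}.
\end{proof}

As $\varepsilon\downarrow0$ we have $t^{-\varepsilon}f\to f$ in $K$. Taking
Mellin transforms, we find
\begin{equation}\label{mellin}
\wh f(1-s)=\Phi_f(s)/\GR(s)
\end{equation}
almost everywhere on $\Real s=1/2$. This formula extends $\wh f$ to an entire
function.

For $\lambda>0$ let $S_\lambda$ be the space of even Schwartz functions $f$ such
that $f$ and $\cF f$ vanish on $[-\lambda,\lambda]$. It is stable under $\cF$.
It is also stable under $f\mapsto f''$ and $f\mapsto(tf)'$, which act on
$g=\cF f$ as $g\mapsto-4\pi^2y^2g$ and $g\mapsto-yg'$.

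To find elements of $S_\lambda$, multiply an even Schwartz function $g$ by a
smooth even periodic function $p(t)=\sum_{m\in\ZZ}c_me^{2\pi imt/T}$. The
product is an even Schwartz function, and
\begin{equation}\label{product}
\cF(pg)(y)=\sum_{m\in\ZZ}c_m\,(\cF g)(y+m/T).
\end{equation}

\begin{lemma}\label{exist}
For every $\lambda>0$ we have $S_\lambda\ne\{0\}$.
\end{lemma}

\begin{proof}
Take $T=4\lambda$. The functions $p$ as above which vanish on
$[-\lambda,\lambda]$ form an infinite-dimensional space. So some $p\ne0$ among
them satisfies the finitely many conditions $c_m=0$ for $|m|/T\le2\lambda$. Take
$g\neq0$ with $\cF g$ supported in $[-\lambda,\lambda]$. Then $pg\in S_\lambda$
by \eqref{product}. As $g$ is analytic, its zeros are isolated, so $pg\ne0$.
\end{proof}

\begin{proposition}\label{nozero}
The functions $\Phi_f$, $f\in S_\lambda$, have no common zero.
\end{proposition}

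\begin{proof}
Suppose that $w$ is a common zero. So is $1-w$, by the functional equation, and
we may assume $\Real w\ge1/2$. For $f\in S_\lambda$ the integral in \eqref{Phi}
is entire in $s$, so $\int_\lambda^\infty f(t)t^{-w}dt=0$ for every
$f\in S_\lambda$. Apply this to $f^{(2j)}$ and integrate by parts:
\[
0=\int_\lambda^\infty f^{(2j)}(t)\,t^{-w}\,dt
=w(w+1)\cdots(w+2j-1)\int_\lambda^\infty f(t)\,t^{-w}\,t^{-2j}\,dt
\qquad(j\ge1).
\]
The factor in front is not zero. So the integrable function $v(t)=f(t)t^{-w}$
has integral zero against every polynomial in $t^{-2}$. Since $v$ is continuous
and tends to $0$ at infinity, Weierstrass's theorem, in the variable
$t^{-2}\in[0,\lambda^{-2}]$, makes $\bar v$ a uniform limit of such polynomials.
Hence $\int_\lambda^\infty|v|^2=0$. Thus every $f\in S_\lambda$ is zero,
contrary to Lemma~\ref{exist}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
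The space $K_{a,b}$ contains $S_{\max(a,b)}$, so the $\Phi_f$, $f\in K_{a,b}$,
have no common zero. Now use \eqref{mellin}: the zeros of the entire function
$1/\GR$ are $0,-2,-4,\dots$, and they are simple.
\end{proof}

\begin{lemma}\label{algebra}
Let $\cA\ne\{0\}$ be a vector space of entire functions, stable under
multiplication by $s$. Let $m(w)$ be the least order of vanishing at $w$ of an
element of $\cA$. A finite sum $L(F)=\sum c_{w,k}F^{(k)}(w)$ vanishes for all
$F\in\cA$ if and only if $c_{w,k}=0$ whenever $k\ge m(w)$.
\end{lemma}

\begin{proof}
The condition is clearly sufficient. If it fails, choose $w$ and $k\ge m(w)$
with $c_{w,k}\ne0$, and with $k$ maximal for this $w$. Take $F\in\cA$ of order
$m(w)$ at $w$. Multiply it by $(s-w)^{k-m(w)}$, and by a high power of $s-w'$
for each other point $w'$ occurring in $L$. The product $G$ lies in $\cA$, and
$L(G)=c_{w,k}G^{(k)}(w)\ne0$.
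\end{proof}

\begin{theorem}\label{independent}
The linear forms $f\mapsto\Phi_f^{(k)}(w)$, $(w,k)\in\CC\times\NN$, are linearly
independent on $S_\lambda$.
\end{theorem}

\begin{proof}
An integration by parts gives $s\,\Phi_f(s)=\Phi_{(tf)'}(s)$. So
Lemma~\ref{algebra} applies to $\{\Phi_f:f\in S_\lambda\}$, and $m(w)=0$ for all
$w$ by Proposition~\ref{nozero}.
\end{proof}

\section{The vectors $Z^\Lambda_{w,k}$ and the chain $H_\Lambda$}

Put $\lambda=1/\Lambda$. Since $\wh{If}(s)=\wh f(1-s)$, formula \eqref{mellin}
says that $M(If)=\Phi_f$ for $f\in K_{\lambda,\lambda}$.

\begin{proof}[Proof of Theorem \ref{T2}]
By Proposition~\ref{entire}, $M(h)$ is entire and $h\mapsto M(h)^{(k)}(w)$ is
continuous on $H_\Lambda$. This space is closed and stable under complex
conjugation, so the Riesz representation theorem provides a unique
$Z^\Lambda_{w,k}$. These vectors are independent by Theorem~\ref{independent},
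because $I(S_\lambda)\subset H_\Lambda$.

Elements of $H_\Lambda$ vanish on $(\Lambda,\infty)$, so
$\bigcap H_\Lambda=\{0\}$. For the union it suffices to show that
$\bigcup S_\lambda$ is dense in $K$. The even functions $g$ with
$\cF g\in C_c^\infty(\RR\setminus\{0\})$ are dense. Fix one, with $\cF g$
supported in $\varepsilon\le|y|\le R-\varepsilon$. Choose smooth even functions
$p_n$ of period $1/R$, each vanishing near $0$, with $0\le p_n\le1$ and
$p_n\to1$ almost everywhere. By \eqref{product}, $\cF(p_ng)$ vanishes on
$(-\varepsilon,\varepsilon)$. So $p_ng\in\bigcup S_\lambda$, and $p_ng\to g$ in
$K$.
\end{proof}

\section{The subspace $W_\Lambda$ and its complement, for $\Lambda>1$}

Let $\phi\in\cV_\Lambda$ and $\psi=D\phi$. Two integrations by parts give
$\wh\psi(s)=s(s-1)\wh\phi(s)$, whence
\begin{equation}\label{moments}
\int_0^\infty\psi(x)\,dx=\int_0^\infty\psi(x)\,\frac{dx}x=0 .
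\end{equation}
The function $I\psi$ also lies in $\cV_\Lambda$ and satisfies \eqref{moments}.

\begin{lemma}\label{copoisson}
The function $E\psi$ belongs to $H_\Lambda$.
\end{lemma}

\begin{proof}
Comparing $\psi(nu)$ with the mean of $\psi$ over $[(n-1)u,nu]$ gives
$|E\psi(u)|\le\int_0^\infty|\psi'|$. By \eqref{moments},
$E\psi(u)=\sum_{n\ge1}\psi(nu)$, which is zero for $u>\Lambda$. The same applies
to $I\psi$. So the two functions
\[
f(t)=IE\psi(t)=\frac1t\sum_{n\ge1}\psi\Bigl(\frac nt\Bigr),\qquad
f_1(t)=IEI\psi(t)=\sum_{n\ge1}\frac1n\,\psi\Bigl(\frac tn\Bigr)
\]
lie in $K$ and vanish on $(0,1/\Lambda)$. It remains to see that $f=\cF f_1$.
For an even Schwartz function $g$, termwise changes of variable give
\[
(f,g]-(f_1,\cF g]=\int_{1/\Lambda}^{\Lambda}\psi(x)
\Bigl(\frac1x\sum_{n\ge1}g\Bigl(\frac nx\Bigr)-\sum_{n\ge1}(\cF g)(nx)\Bigr)dx,
\]
both series converging absolutely and uniformly. By Poisson's formula the
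bracket equals $\frac12(\cF g)(0)-\frac1{2x}g(0)$. So the integral vanishes by
\eqref{moments}. Such $g$ are dense in $K$, and the lemma follows.
\end{proof}

We use one classical fact about $\zeta$: the function
$\xi(s)=\frac12s(s-1)\GR(s)\zeta(s)$ is entire, and its zeros are the
non-trivial zeros $\rho$ of $\zeta$, with the same multiplicities $m_\rho$
\cite[Ch.~II]{T}.

\begin{proof}[Proof of Theorem \ref{T3}]
Lemma~\ref{copoisson} gives $W_\Lambda\subset H_\Lambda$. For $\Real s>1$,
termwise integration gives $\wh{E\psi}(s)=\zeta(s)\wh\psi(s)$. Therefore, on all
of $\CC$,
\[
M(ED\phi)=2\,\xi\,\wh\phi\qquad(\phi\in\cV_\Lambda).
\]
These functions form a space $\cA$ stable under multiplication by $s$, because
$s\wh\phi(s)$ is the Mellin transform of $-u\phi'(u)$. The $\wh\phi$ have no
common zero: if $\beta\in\cV_\Lambda$ is non-negative and not zero, then
$\phi=u^{1-w}\beta$ has $\wh\phi(w)=\int\beta>0$. So $m(w)$ is the order of
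$\xi$ at $w$.

As $W_\Lambda$ is stable under conjugation, orthogonality to it means the same
for the Hermitian product and for $(\cdot,\cdot]$. Thus
$Z^\Lambda_{w,k}\perp W_\Lambda$ if and only if $F^{(k)}(w)=0$ for all
$F\in\cA$. By Lemma~\ref{algebra} this holds if and only if $k<m(w)$.
\end{proof}

\section{Conclusion}

The vectors $Z^\Lambda_{\rho,k}$, $0\le k<m_\rho$, are thus a linearly
independent family in $HP_\Lambda=H_\Lambda\ominus W_\Lambda$. The argument
gives slightly more than was stated. By Lemma~\ref{algebra}, a finite
combination of the $Z^\Lambda_{w,k}$ lies in $HP_\Lambda$ only if each of its
terms does. By Theorem~\ref{independent}, any finite set of values
$\Phi_f^{(k)}(w)$ can be prescribed with $f$ a Schwartz function in $K_{a,b}$.
The finer questions of completeness and minimality of the $Z^\Lambda_{\rho,k}$
are not touched here; they are settled in \cite{B04}.

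\end{document}
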